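\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ad}{\mathbf{A}}

\begin{document}

\title[Hasse principle violation in families of maximal variation]{Hasse principle violation for families of maximal variation through a given del Pezzo surface or hyperelliptic curve}
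\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field. We prove that every del Pezzo surface of degree $3$ or $4$ over $K$ with a Brauer--Manin obstruction to the Hasse principle belongs to an algebraic family over a projective space which dominates the moduli space, and all of whose $K$-members violate the Hasse principle. The same holds for every hyperelliptic curve obstructed by a Brauer class of order $2$. In each positive genus this covers a positive proportion of the locally solvable hyperelliptic curves. We also give explicit such families of del Pezzo surfaces in all the degrees in which the Hasse principle can fail.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety over a number field $K$ violates the Hasse principle if it has a point over every completion of $K$ and none over $K$. For del Pezzo surfaces and for curves, all such violations are expected to come from the Brauer--Manin obstruction. This paper asks how far a given violation can be deformed.

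By an \emph{algebraic family} we mean a projective $K$-morphism $\mathbf{V}\to\P^m$ which is smooth, with fibers in a given class of varieties, over an open set containing $\P^m(K)$. The family has \emph{maximal variation} if its classifying map to the coarse moduli space of the class is dominant. This moduli space has dimension
\begin{itemize}
\item $10-2d$ for del Pezzo surfaces of degree $d\leq4$,
\item $2g-1$ for hyperelliptic curves $y^2=f(x)$ of genus $g\geq1$.
\end{itemize}

Colliot-Th\'el\`ene and Poonen \cite{CTP00} found non-isotrivial families of genus $1$ curves over $\P^1_\Q$ in which every rational fiber violates the Hasse principle, and Poonen \cite{Poo01} wrote one down. Nguyen \cite{Ngu15} treated hyperelliptic curves over $\Q$ of genus $g>5$ with $4\nmid g$. The closest earlier work is that of Huang and Liang \cite[Theorem 1.1]{HL23}. Over any number field, they construct explicit one-parameter families of this kind, consisting of del Pezzo surfaces of degree $4$ or of hyperelliptic curves of genus $g\equiv1\bmod4$. In another direction, violations of the Hasse principle are Zariski dense in the moduli space of cubic surfaces by Elsenhans and Jahnel \cite{EJ15}, and in that of quartic del Pezzo surfaces by Jahnel and Schindler \cite{JS17}.

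Our main result shows that a single family of violations can dominate the moduli space, and that one member of the family can be prescribed.

\begin{thm}\label{main}
Let $K$ be a number field and let $V$ be a $K$-variety with points everywhere locally. Assume that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $V$ is a del Pezzo surface of degree $d\in\{3,4\}$ and $V(\Ad_K)^{\Br}=\varnothing$. Put $m=10-2d$.
\item $V$ is a hyperelliptic curve of genus $g\geq1$ and $V(\Ad_K)^{\cA}=\varnothing$ for some $\cA\in\Br(V)[2]$. Put $m=2g-1$.
\end{enumerate}
Then $V$ is a rational fiber of an algebraic family $\mathbf{V}\to\P^m$ of maximal variation such that, for all $\theta\in\P^m(K)$, the fiber $\mathbf{V}_\theta$ violates the Hasse principle because of a Brauer--Manin obstruction.
\end{thm}

In case (a) nothing is assumed about the equations of $V$ or the Galois action on its lines. Conjecturally, it covers every violation of the Hasse principle in these two degrees.

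Del Pezzo surfaces of degree $1$ or at least $5$ satisfy the Hasse principle. Our second result gives explicit families in all the other degrees, and it also controls fibers over closed points.

\begin{thm}[Theorem \ref{explicit}]\label{mainexplicit}
Let $K$ be a number field and let $d\in\{2,3,4\}$. There are infinitely many explicit algebraic families $\mathbf{S}\to\P^{10-2d}$ of del Pezzo surfaces of degree $d$, of maximal variation, whose fibers over all closed points of degree prime to $d$ are smooth and violate the Hasse principle.
\end{thm}

Restriction to a general line gives non-isotrivial one-parameter families as in \cite{HL23}. The density theorems of \cite{EJ15,JS17} follow as well. For curves, Theorem \ref{main} has the following consequence.

\begin{corollary}\label{corsha}
The conclusion of Theorem \ref{main} holds for every everywhere locally solvable hyperelliptic curve $V$ whose Jacobian $J$ satisfies $[\Pic^1_V]\notin2\sha(K,J)$. In particular:
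\begin{enumerate}
\item for every $K$ and $g\geq1$, it holds for a positive proportion of the everywhere locally solvable hyperelliptic curves of genus $g$, ordered by height as in \cite{BSW26};
\item if $E$ is an elliptic curve, every element of $\sha(K,E)[2]$ outside $2\sha(K,E)$ belongs to an algebraic family of nonzero elements of $\sha(K,\mathbf{E}_\theta)[2]$, $\theta\in\P^1(K)$, with $j(\mathbf{E}_\theta)$ nonconstant.
\end{enumerate}
\end{corollary}

We do not prove Theorem \ref{main} for del Pezzo surfaces of degree $2$, nor for curves whose obstruction needs several classes or a class of larger order.

The method starts from an idea of \cite[\S3]{CTP00}. There one takes a pencil with geometrically integral fibers and changes the base so that, at finitely many bad places, the parameter stays near a good value. With several parameters the degenerate fibers can no longer be avoided, and they matter at infinitely many places. We use two different arguments according to how a place decomposes in a suitable Galois extension $L/K$. Over $L$ the family has a section and the Brauer class is constant, so totally split places impose no condition. At all the other places, an iterated norm form keeps the parameters integral, and a polynomial map keeps their reductions away from a bad locus of codimension $2$. The geometric task is to place a given $V$ in a family to which this applies.

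\subsection*{Organization of the paper}
In \S\ref{secparam} we choose the parameters of the explicit families and construct the two changes of base. The families are defined in \S\ref{secfam}, and their geometry is studied in \S\ref{secgeom}. The results above are proved in \S\ref{secarith}.

\subsection*{Notation}
For a place $\pi$ of $K$ we write $K_\pi$ for the completion and, if $\pi$ is finite, $\O_\pi$ and $\F_\pi$ for its ring of integers and residue field. A field $F\supset K$ \emph{contains} $L$ if there is a $K$-embedding $L\to F$. A bar denotes base change to $\bar K$. We put $o=(1:0:\dots:0)$. For $d\in\{2,3,4\}$, the prime dividing $d$ is denoted by $\ell$.

A Brauer class is \emph{constant} if it comes from the base field. A class $\cA\in\Br(V)$ \emph{obstructs} if $V(\Ad_K)\neq\varnothing$ and $V(\Ad_K)^\cA=\varnothing$. We refer to \cite{CTS21} for residues, purity and the local constancy of evaluation maps, and to \cite[Chapters 6, 8, 9]{Dol12} for the classical geometry of plane quartics and del Pezzo surfaces. If $Y$ is smooth and geometrically integral with $\bar K[Y]^*=\bar K^*$, then the vanishing of $H^3(K,\bar K^*)$ gives a functorial exact sequence
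\begin{equation}\label{HS}
\Br(K)\longrightarrow\Br_1(Y)\longrightarrow H^1(K,\Pic\bar Y)\longrightarrow0 .
\end{equation}

\section{Arithmetic parameters and changes of base}\label{secparam}

\subsection{Arithmetic parameters}
These are needed only for Theorem \ref{mainexplicit}. By the Lang--Weil estimates \cite[Theorem 7.7.1]{Poo17}, there is an absolute constant $N_0\geq3$ with the following property. Over a finite field of characteristic greater than $N_0$, a geometrically integral surface has a smooth rational point if it is a cubic in $\P^3$, an intersection of two quadrics in $\P^4$, or a double plane branched along a quartic.

For a prime $p\equiv1\bmod24$, let $L_0$ be the subfield of degree $\ell$ of $\Q(\mu_p)$. It is totally real, and it equals $\Q(\sqrt p)$ if $\ell=2$.

\begin{proposition}\label{parameter}
For infinitely many primes $p\equiv1\bmod 24$ there exist a prime $\mathfrak p_0\mid p$ of $K$ and nonzero $a,b,c\in\O_K$ with the following properties.
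\begin{enumerate}[label=(\roman*)]
\item The extension $KL_0/K$ has degree $\ell$. It is totally ramified above $p$ and unramified elsewhere. All archimedean places and all places of residue characteristic at most $N_0$ split in it.
\item The elements $a$ and $b$ are coprime, and $ab-p^2c=1$.
\item The element $a$ is not an $\ell$-th power modulo $\mathfrak p_0$, and $a\equiv1$ modulo the other primes above $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $p$ totally split in the field generated by $K$, $\mu_{24}$ and the $\ell$-th roots of the primes $q\leq N_0$. Each such $q$ is an $\ell$-th power modulo $p$, so it splits in $L_0$. This gives (i). By the Chinese remainder theorem, choose $a$ as in (iii), and then $b\neq0$ with $ab\equiv1\bmod p^2$, $b\equiv1\bmod a$ and $ab\neq1$.
\end{proof}

\subsection{Changes of base}
Let $L=K(\omega)$ be any Galois extension of degree $r\geq2$, with $\omega$ an algebraic integer. Let $\Delta\in\O_K$ be the discriminant of the minimal polynomial of $\omega$, and put $\nu(x,y)=N_{L/K}(x-\omega y)$. We iterate $\nu$ as in the construction of normic forms \cite{Lan52}:
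\[
\Psi_0=\theta_0,\qquad \Psi_k=\nu\bigl(\Psi_{k-1},\theta_k^{\,r^{k-1}}\bigr),\qquad \epsilon_k=r+r^2+\dots+r^k .
\]
The form $\Psi_k$ has degree $r^k$. Define $\rho_L:\P^n\dashrightarrow\A^n$ by
\begin{equation}\label{rho}
\rho_L(\theta)=\frac{\Delta^{\epsilon_n}\,\theta_0^{\,r^n-1}}{\Psi_n(\theta)}\,(\theta_1,\dots,\theta_n).
\end{equation}
Since $\Psi_n(1,0,\dots,0)=1$, this map sends $o$ to $0$ and is \'etale at $o$.

\begin{lemma}\label{bounded}
Let $F\supset K$ be a field not containing $L$. Then $\rho_L$ is defined at every point of $\P^n(F)$. If $F$ is a non-archimedean local field, then $\rho_L(\P^n(F))\subset\O_F^n$.
\end{lemma}

\begin{proof}
The form $\nu$ has no nontrivial zero over $F$, so by induction neither has $\Psi_n$.

Let $F$ be non-archimedean, and let $\omega'\in\bar F$ be a root of the minimal polynomial of $\omega$. As $\omega'\notin F$, it has an $F$-conjugate $\omega''\neq\omega'$. For $t\in F$ we have $|t-\omega'|=|t-\omega''|$, so $|t-\omega'|\geq|\omega'-\omega''|\geq|\Delta|$. If $|t|>1$, then $|t-\omega'|=|t|$. Hence $|\nu(x,y)|\geq|\Delta|^r\max(|x|,|y|)^r$ on $F^2$. By induction,
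\[
|\Psi_k(\theta)|\geq|\Delta|^{\epsilon_k}\max(|\theta_0|,\dots,|\theta_k|)^{r^k},
\]
and the integrality follows.
\end{proof}

The next lemma is a simple case of a theorem of Gromov and Winkelmann; see \cite{Win90,FKZ16}. We recall the argument because we need it over $K$.

\begin{lemma}\label{avoid}
Let $Z\subset\A^n$ be closed of codimension at least $2$, with $0\notin Z$. There is a dominant $K$-morphism $\psi:\A^n\to\A^n\setminus Z$ with $\psi(0)=0$.
\end{lemma}

\begin{proof}
A general line through $0$ in $\P^n$ misses the closure of $Z$. Choose a basis $e_1,\dots,e_n$ of $K^n$ consisting of directions of such lines. The closure of the image of $Z$ in $\A^n/Ke_i$ does not contain $0$. So there is a polynomial $P_i$, invariant under translation along $e_i$, which vanishes on $Z$ and has $P_i(0)=1$. The automorphisms $T_i^t(x)=x+tP_i(x)e_i$ fix $Z$ pointwise, so they preserve its complement. Put $\psi(t_1,\dots,t_n)=T_n^{t_n}\cdots T_1^{t_1}(0)$. Its partial derivatives at $0$ are $e_1,\dots,e_n$, so it is dominant.
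\end{proof}

\section{Algebraic families of del Pezzo surfaces and hyperelliptic curves}\label{secfam}

\subsection{The obstructing class}
We first put the obstruction on $V$ into a form that can be deformed. For cubic surfaces the first lemma is due to Colliot-Th\'el\`ene and Poonen \cite[\S3]{CTP00}; the same idea is known to work in degree $4$.

\begin{lemma}\label{single}
In case (a) of Theorem \ref{main}, there is an obstructing class $\cA\in\Br(V)$ such that $\ell\cA$ is constant.
\end{lemma}

\begin{proof}
By \cite{SD93}, the group $B=\Br(V)/\Br(K)$ is finite. It is killed by $2$ if $d=4$, and by $2$ or by $3$ if $d=3$. Fix an adelic point $(P_\pi)$. Let $T_\pi$ be the set of characters of $B$ of the form $\cA\mapsto\inv_\pi\cA(Q)-\inv_\pi\cA(P_\pi)$ with $Q\in V(K_\pi)$. Let $z$ be a zero-cycle cut on $V\subset\P^d$ by a linear $K$-subspace of codimension $2$.

Nonempty open subsets of $V(K_\pi)$ are Zariski dense. So any $t_1,\dots,t_{d-1}\in T_\pi$ come from points spanning a subspace of codimension $2$ transversal to $V$. The last point of intersection is $K_\pi$-rational; let $t_d$ be its character. The sum of the $d$ points is rationally equivalent to $z$, so $t_1+\dots+t_d$ is independent of the choices. Taking $t_3=0$ if $d=4$, we find that $T_\pi+T_\pi$ lies in a translate of $-T_\pi$. Since $0\in T_\pi$, it follows that $T_\pi$ is a subgroup.

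By hypothesis, the character $\chi_0(\cA)=\sum_\pi\inv_\pi\cA(P_\pi)$ is not in the subgroup $\sum_\pi T_\pi$. So some $\cA\in B$ is killed by all the $T_\pi$ and not by $\chi_0$. This class obstructs. Reciprocity applied to $z$ gives $d\chi_0(\cA)=0$, so $\cA$ has order $\ell$ in $B$.
\end{proof}

The configurations of curves attached to such classes are known; see \cite{SD93,EJ12,VAV14}. We prove the precise statement that we need. Write $\kappa$ for the canonical class, and $h,e_1,\dots,e_{9-d}$ for the basis of $\Pic\bar V$ given by a blow-down to $\P^2$.

\begin{lemma}\label{lattice}
Let $\cA$ be as in Lemma \ref{single}. For a suitable blow-down, the following set of classes is Galois stable:
\begin{itemize}
\item for $d=4$, the four conic classes $h-e_i$ and $-\kappa-(h-e_i)$, $i=4,5$;
\item for $d=3$, the nine lines orthogonal to $e_1-e_2$ and $e_2-e_3$.
\end{itemize}
The lattice $M$ spanned by this set has rank $3$, respectively $5$. The image of $\cA$ in $H^1(K,\Pic\bar V)$ comes from $H^1(K,M)[\ell]$.
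\end{lemma}

\begin{proof}
Put $P=\Pic\bar V$. The lattice $Q=\kappa^\perp$, with the negative $\langle\,,\rangle$ of the intersection form, is the root lattice $D_5$ or $E_6$. The Galois group acts through its Weyl group $W$. Orthogonal projection maps $P$ onto the dual lattice $Q^\vee$, with kernel $\Z\kappa$.

The image of $\cA$ is nonzero, and it is the coboundary of a Galois invariant class $\xi\in P/\ell P$. Let $\tilde\xi\in P$ be a lift, and let $x$ be the projection of $\tilde\xi/\ell$. An element $w\in W$ fixes $\xi$ if and only if $wx-x\in Q$. So the stabilizer $W_\xi$ is the image in $W$ of the stabilizer of $x$ in $Q\rtimes W$.

Changing the lift translates $x$ by $Q^\vee$. We may therefore choose the lift and the simple roots $\alpha_i$ so that $x$ lies in the closed fundamental alcove. If $\sum m_i\alpha_i$ is the highest root, this means that the integers
\[
n_i=\ell\langle x,\alpha_i\rangle,\qquad n_0=\ell-\textstyle\sum m_in_i
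\]
are nonnegative. Put $m_0=1$. We use two standard facts \cite[V.3.3, VI.2]{Bou68}. The stabilizer of $x$ in $Q\rtimes W$ is generated by the reflections in the walls with $n_i=0$. The stabilizer of the alcove in $Q^\vee\rtimes W$ is transitive on the nodes of the extended Dynkin diagram with $m_i=1$.

If $n_0>0$, then $W_\xi$ fixes $x$, hence $\tilde\xi$, and the coboundary of $\xi$ is zero. By the second fact, we must therefore have $n_i=0$ whenever $m_i=1$. So exactly one $n_i$ is nonzero, and it has $n_i=1$ and $m_i=\ell$. For $E_6$ this is the trivalent node. For $D_5$ the stabilizer of the alcove exchanges the two nodes with $m_i=2$, so we may again assume that it is the trivalent node.

Choose the blow-down for which the simple roots are the $e_i-e_{i+1}$ and $h-e_1-e_2-e_3$. The trivalent node is $e_3-e_4$, so
\[
\tilde\xi\equiv-(e_4+\dots+e_{9-d})\pmod{\Z\kappa}.
\]
The group $W_\xi$ is generated by the reflections in the other simple roots and in the highest root. The latter is $h-e_3-e_4-e_5$ for $d=4$ and $2h-\sum e_i$ for $d=3$. These reflections preserve the sets in the statement.

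For $d=4$, the lattice $M$ has basis $h-e_4,h-e_5,\kappa$. For $d=3$, the nine lines are $e_i$, $h-e_i-e_j$ and $2h+e_i-\sum_k e_k$ with $i\neq j$ in $\{4,5,6\}$, and $M$ has basis $h,e_4,e_5,e_6,\kappa$. In both cases $M$ is primitive and $\xi$ lies in $M/\ell M\subset P/\ell P$. The coboundary of $\xi$ in $H^1(K,M)$ is the required element.
\end{proof}

For curves we use the following description. Related descriptions of $\Br(V)[2]$ are given by Creutz and Viray \cite{CV15}.

\begin{lemma}\label{curveclass}
In case (b) of Theorem \ref{main}, we can write $V:y^2=f(x)$ with $\deg f=2g+2$, and find $G\in K[x]$ and $\alpha\in\Br(K(x))[2]$, such that:
\begin{itemize}
\item $G$ is separable, prime to $f$, and of degree $2g+1$ or $2g+2$;
\item $\alpha$ pulls back to $\cA$;
\item $\alpha$ has residue $f(P)\in K(P)^*/K(P)^{*2}$ at each closed point $P$ with $G(P)=0$, and is unramified elsewhere on $\P^1$.
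\end{itemize}
\end{lemma}

\begin{proof}
The local invariants of $\cA$ lie in $\{0,\frac12\}$ and their sum is never $0$. So $\inv_\pi\cA$ is constant on $V(K_\pi)$ for each $\pi$. The corestriction of $\cA$ lies in $\Br(\P^1)=\Br(K)$. It pulls back to $\cA+\iota^*\cA$, where $\iota$ is the hyperelliptic involution. This class vanishes at all local points, so the corestriction is zero.

For a quadratic extension $k'/k$ in characteristic $0$, the sequence $\Br(k)[2]\to\Br(k')[2]\to\Br(k)[2]$ is exact. Indeed, it comes from $0\to\mu_2\to\mathrm{Ind}_{k'/k}\,\mu_2\to\mu_2\to0$. Hence $\cA$ comes from some $\alpha_0\in\Br(K(x))[2]$. Choose $x$ so that $\infty$ is not a branch point of $V$ and $\alpha_0$ is unramified there.

If $f(P)\neq0$, the residue of $\alpha_0$ at $P$ dies in $K(P)(\sqrt{f(P)})$, so it is $1$ or $f(P)$. Let $H$ be the product of the minimal polynomials of those $P$ at which it is nontrivial. The residues at the zeros of $f$ are represented by a unit $\mu$ of $K[x]/(f)$.

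For $\beta\in K[x]/(f)$, let $G_\beta$ be the polynomial of degree at most $2g+1$ representing $\mu H\beta^2$. The map $\beta\mapsto G_\beta$ is a dominant map of affine spaces. So we can choose $\beta$ such that $G_\beta$ has degree $2g+1$ and is prime to $f$, and such that $G_\beta$ and $G_\beta+f$ are both separable. Let $G$ be the one of these two for which $GH$ has even degree, and put $\alpha=\alpha_0+(f,GH)$.

The symbol $(f,GH)$ dies on $V$ and is unramified at $\infty$. At the zeros of $f$, the residue of $\alpha$ is $\mu GH=(\mu H\beta)^2$. At any other finite point $P$ it is $f(P)$ raised to the order of $GH^2$ at $P$. This proves the lemma.
\end{proof}

\subsection{Families through a given variety}\label{subthrough}
For each $V$ in Theorem \ref{main}, we define an open set $U\subset\A^n$ containing $0$ and a projective morphism $X\to U$ with $X_0=V$.

\subsubsection*{Surfaces of degree $4$}
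The pencil of quadrics containing $\bar V$ has five singular members, each of rank $4$, and it is diagonal in the basis formed by their vertices. The two families of planes on a singular member cut out two conic classes with sum $-\kappa$. So Lemma \ref{lattice} gives a Galois stable pair of singular members. Let $A$ be the corresponding quadratic \'etale algebra. Split $K^5$ into the span of these two vertices and the span of the other three. Then $V$ is given by one equation over $A$,
\[
z^2=q(w),\qquad (z,w)\in A\oplus K^3,
\]
where $q$ is a nondegenerate ternary quadratic form over $A$. Over $\bar K$ this becomes a pair of equations $z_i^2=q_i(w)$, $i=1,2$.

Choose a basis of $K^3$ whose first vector $w_0$ has $q(w_0)\in A^*$. Let $\Gamma\subset\mathrm{SL}_3$ be the stabilizer of $w_0$. The morphism
\[
\gamma:\A^5\to\Gamma,\qquad
\gamma(s)=\begin{pmatrix}1&s_1&s_2\\0&1+s_3s_4&s_3+s_5+s_3s_4s_5\\0&s_4&1+s_4s_5\end{pmatrix}
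\]
is dominant, and its fibers have dimension at most $1$. For $s\in R_{A/K}\A^5=\A^{10}$ put
\begin{equation}\label{fam4}
X_s:\quad z^2=q(\gamma(s)w).
\end{equation}
Over $\bar K$ we have $s=(s^{(1)},s^{(2)})$. Let $U$ be the set where the two forms $q_i\circ\gamma(s^{(i)})$ are not proportional.

\subsubsection*{Surfaces of degree $3$}
The nine lines of Lemma \ref{lattice} are those of a pair of Steiner trihedra. Thus a $K$-equation of $V$ can be written over $\bar K$ in the Cayley--Salmon form $x_1x_2x_3+y_1y_2y_3$, the nine lines being $x_i=y_j=0$. The six linear forms have no common zero, since $V$ is smooth. They correspond to the six triangles among the nine lines, so the Galois group permutes them up to scalars and preserves their partition into two triples.

The same formulas define a semilinear Galois action on six independent variables $\mathsf x_i,\mathsf y_j$. It fixes
\[
\Phi=\mathsf x_1\mathsf x_2\mathsf x_3+\mathsf y_1\mathsf y_2\mathsf y_3,
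\]
because $x_1x_2x_3$ and $y_1y_2y_3$ are linearly independent and their sum is invariant. By descent, $\Phi$ is a cubic form on a $K$-vector space $T$ of dimension $6$, and $V=\{\Phi\circ\lambda_0=0\}$ for an injection $\lambda_0:K^4\to T$. For $s\in\mathrm{Hom}(K^4,T)=\A^{24}$ put
\begin{equation}\label{fam3}
X_s:\quad \Phi\circ(\lambda_0+s)=0 .
\end{equation}

The fourfold $\Phi=0$ is singular exactly along nine lines $\Lambda_{ij}$, where $\Lambda_{ij}$ is defined by the vanishing of the four coordinates other than $\mathsf x_i,\mathsf y_j$. Let $D_{ij}\subset\A^{24}_{\bar K}$ be the determinantal hypersurface where the pullbacks of these four coordinates by $\lambda_0+s$ are dependent. Let $U$ be the complement of the nine $D_{ij}$. It contains every $s$ for which $X_s$ is a smooth surface.

\subsubsection*{Hyperelliptic curves}
Let $f,G,\alpha$ be as in Lemma \ref{curveclass}. By Tsen's theorem, $\alpha$ dies over a finite extension of $K$. Choose a nontrivial Galois extension $L=K(\omega)$ which kills $\alpha$ and contains a root $\eta$ of $G$ and $\sqrt{f(\eta)}$. Put $R(t)=N_{L/K}(1-\omega t)\in K[t]$.

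The parameter is $s=(\tau,r)\in\A^{2g+3}$, where $\tau\in K[x]/(G)$ and $r$ is a polynomial of degree at most $2g+2-\deg G$. Let $X_s$ be the double cover of $\P^1$ given by
\begin{equation}\label{famc}
y^2=f_s(x),\qquad f_s=f+\bigl[f\cdot(R(\tau)^2-1)\bigr]+Gr .
\end{equation}
Here brackets denote the remainder modulo $G$, and $f_s$ is regarded as a binary form of degree $2g+2$. Note that
\begin{equation}\label{congr}
f_s\equiv f\cdot R(\tau)^2\pmod G .
\end{equation}
Let $U$ be the set where $R(\tau)$ is invertible and $f_s$ is not geometrically a square.

\subsection{Explicit families of surfaces}\label{subexplicit}
Let $d\in\{2,3,4\}$ and $m=10-2d$. Take $p,\mathfrak p_0,a,b,c$ from Proposition \ref{parameter}. Put $L=KL_0$, and let $\chi$ be a nontrivial character of $\mathrm{Gal}(L/K)$. For $s\in\A^m$ we define a surface $S_s$ and a cyclic algebra $\cA$. The shapes of the equations in degrees $4$ and $3$ go back to \cite{BSD75} and \cite{SD62}.

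\smallskip\noindent\emph{Degree $4$.} In $\P^4$ with coordinates $(x:y:z:u:v)$, put
\begin{equation}\label{uv}
u'=au+pv,\qquad v'=pcu+bv .
\end{equation}
This substitution has determinant $1$. Define
\[
S_s:\ \left\{\begin{aligned}x^2-py^2&=uv,\\ \bigl(x+u+p(s_1u+s_2v)\bigr)^2-pz^2&=u'v',\end{aligned}\right.
\qquad \cA=(\chi,u'/u).
\]

\smallskip\noindent\emph{Degree $3$.} Let $1,\omega_1,\omega_2$ be a $\Z$-basis of $\O_{L_0}$, and let $\xi_1,\xi_2,\xi_3$ be the conjugates of the linear form $x+\omega_1y+\omega_2z$. In $\P^3$ with coordinates $(x:y:z:u)$, define
\[
u'=au+p(x+s_1y+s_2z),\qquad v'=bu+p(x+s_3y+s_4z),
\]
\[
S_s:\ uu'v'=\xi_1\xi_2\xi_3,\qquad \cA=(\chi,u'/u).
\]

\smallskip\noindent\emph{Degree $2$.} In $\P(1,1,1,2)$ with coordinates $(x:y:z:w)$, put
\[
P_1=x^2+ps_1^2yz,\qquad P_2=y^2+ps_2^2zx,\qquad P_3=z^2-ps_3^2xy,
\]
\[
u=P_1+ps_4P_2,\qquad v=P_2,\qquad t=P_3+p(s_5P_1+s_6P_2).
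\]
With $u',v'$ given by \eqref{uv}, define
\[
S_s:\ t^2-pw^2=u'v',\qquad \cA=(\chi,u'/x^2).
\]

\smallskip
In each degree, $S_s$ is smooth exactly where a discriminant $\delta\in\O_K[s]$ does not vanish. Proposition \ref{explicitgeom} will show that $\delta\neq0$. Choose $s^0\in\Z^m$ with $\delta(s^0)\neq0$, and an integer $k$ greater than the $\mathfrak p_0$-adic valuation of $\delta(s^0)$. Let $\mathbf{S}\to\P^m$ be the closure of the family obtained over $\{\Psi_m\neq0\}$ by the substitution
\begin{equation}\label{subst}
s=s^0+p^k\rho_L(\theta).
\end{equation}

\section{Geometry of the families}\label{secgeom}

\begin{defn}
Let $U\subset\A^n$ be open with $0\in U$. Let $X\to U$ be projective and flat, with geometrically integral fibers and with $X_0$ smooth. Let $\cB\in\Br(X)$. A finite extension $E/K$ is \emph{neutralizing} if $\cB_E$ comes from $\Br(E)$ and $X_E\to U_E$ has a rational section. The pair $(X,\cB)$ is \emph{admissible} if
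\begin{enumerate}[label=(A\arabic*)]
\item a neutralizing extension exists;
\item for every integral hypersurface $D\subset\A^n$ disjoint from $U$, the algebraic closure $K_D$ of $K$ in $K(D)$ is neutralizing.
\end{enumerate}
\end{defn}

The field $K_D$ is the field of definition of a geometric component of $D$. A finite extension of a neutralizing field is again neutralizing.

\begin{lemma}\label{extend}
Let $V,\cA,M$ be as in Lemma \ref{lattice}. Let $Y$ be a smooth geometrically integral variety with $\bar K[Y]^*=\bar K^*$. Let $V\to Y$ be a morphism inducing an isomorphism $\Pic\bar Y\simeq M$. Then $\cA$ is the pullback of a class in $\Br(Y)$ which becomes constant over every finite extension $E$ whose absolute Galois group acts on $M$ through a group of order prime to $\ell$.
\end{lemma}

\begin{proof}
By \eqref{HS}, the element of $H^1(K,M)[\ell]$ given by Lemma \ref{lattice} lifts to $\Br_1(Y)$. After adding a constant class, the lift pulls back to $\cA$. For $E$ as in the statement, $H^1(E,M)[\ell]=0$. Now apply \eqref{HS} over $E$.
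\end{proof}

\begin{proposition}\label{admissible}
Each family $X\to U$ of \S\ref{subthrough} dominates the moduli space. It carries a class $\cB$ which restricts to $\cA$ on $X_0=V$ and makes $(X,\cB)$ admissible.
\end{proposition}

\begin{proof}
\textbf{Degree $4$.} The projection to $w$ makes $X$ a finite flat cover of $\P^2\times U$. Each geometric fiber is a bidouble cover branched along two distinct smooth conics, so it is integral.

Suppose that $s\notin U$ and fix $s^{(2)}$. The form $q_1\circ\gamma(s^{(1)})$ is then determined, because its value at $w_0$ is $q_1(w_0)\neq0$. So $\gamma(s^{(1)})$ lies in one coset of the one-dimensional group $\Gamma\cap\mathrm{SO}(q_1)$, and $s^{(1)}$ lies in a set of dimension at most $2$. Hence the complement of $U$ has codimension at least $3$, and (A2) is vacuous.

Let $Y\subset\P(A\oplus A^3)=\P^7$ be defined by $z^2=q(w')$ and by the condition that both geometric components $(z_i,w'_i)$ are nonzero. Then $\bar Y$ is the $\mathbb G_m$-torsor attached to $\O(1,-1)$ over a product of two smooth quadric surfaces. Therefore $\bar K[Y]^*=\bar K^*$, and $\Pic\bar Y$ is free of rank $3$, generated by the four rulings. We have a morphism
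\[
X\to Y,\qquad (z,w,s)\mapsto(z,\gamma(s)w).
\]
On $V$ the rulings pull back to the four conic classes of Lemma \ref{lattice}, so $\Pic\bar Y\simeq M$. Let $\cB$ be the pullback to $X$ of the class given by Lemma \ref{extend}. The point $w=w_0$, $z_i=\sqrt{q_i(w_0)}$ gives a section over a finite extension. Thus (A1) holds.

Any quartic del Pezzo surface over $\bar K$ has equations $z_i^2=r_i(w)$, where $r_1,r_2$ are nondegenerate and not proportional. Rescale so that $\det r_i=\det q_i$. The conic $q_2(w_0)r_1=q_1(w_0)r_2$ has a point outside the finite set $r_1=r_2=0$. This gives a vector $w_1$ with $r_i(w_1)=q_i(w_0)$ for $i=1,2$. After acting by $\mathrm{SL}_3$ we may assume that $w_1=w_0$. By Witt's theorem, $r_i=q_i\circ\gamma_i$ for some $\gamma_i$ fixing $w_0$, and $\det\gamma_i=\pm1$. Composing with a reflection if necessary, we get $\gamma_i\in\Gamma$. Since $\gamma$ is dominant, \eqref{fam4} dominates the moduli space.

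\smallskip\noindent
\textbf{Degree $3$.} Let $Y$ be the smooth locus of the fourfold $\Phi=0$. By the definition of $U$, the maps $\lambda_0+s$ give a morphism $X\to Y$ which embeds each fiber.

Every plane in the fourfold meets its singular locus. Indeed, by unique factorization and after renumbering, either $\mathsf x_1=\mathsf y_1=0$ on the plane, or each $\mathsf y_i$ is a multiple of $\mathsf x_i$ on it. In the first case a point of the plane with $\mathsf x_2=\mathsf y_2=0$ is singular. In the second case a point with $\mathsf x_1=\mathsf x_2=0$ is singular. So for $s\in U$ the scheme $\bar X_s$ contains no plane, and it is an integral cubic surface.

The fourfold is normal and $Y$ has complement of codimension $3$, so $\bar K[Y]^*=\bar K^*$. The complement in $\bar Y$ of the nine divisors $\Pi_{ij}=\{\mathsf x_i=\mathsf y_j=0\}$ is isomorphic to $\mathbb G_m^4$, so these divisors generate $\Pic\bar Y$. Each row sum and each column sum of $(\Pi_{ij})$ is the hyperplane class. So $\Pic\bar Y$ is generated by five elements: this class and the $\Pi_{ij}$ with $i,j\leq2$. The $\Pi_{ij}$ restrict to the nine lines on $\bar V$, which span the lattice $M$ of rank $5$. Hence $\Pic\bar Y\simeq M$. Let $\cB$ be the pullback to $X$ of the class given by Lemma \ref{extend}.

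The $D_{ij}$ are distinct and irreducible. Let $E$ be the field of definition of one of them. Its absolute Galois group preserves the pair $\{\mathsf x_i,\mathsf y_j\}$ up to scalars. So it permutes the six coordinates, and hence acts on $M$, through a group of order dividing $8$. Thus $\cB_E$ is constant. Moreover $\Pi_{ij}$ is defined over $E$ and cuts a line on the generic fiber, which gives a rational section. This proves both (A1) and (A2).

Every smooth cubic surface over $\bar K$ has a Cayley--Salmon equation, so \eqref{fam3} dominates the moduli space.

\smallskip\noindent
\textbf{Curves.} A polynomial is determined by its quotient by $G$ and its values at the roots $\eta_i$ of $G$. By \eqref{congr}, the values of $f_s$ are $f(\eta_i)R(\tau(\eta_i))^2$. Hence $s\mapsto f_s$ is a finite surjection onto the space of binary forms of degree $2g+2$, and the family dominates the moduli space. The fibers over $U$ are geometrically integral by the definition of $U$.

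The variety $X$ is smooth. Indeed, at a point with $y=0$, the coordinate $x$ is not a root of $G$, by \eqref{congr}. So the derivative of the equation with respect to some coefficient of $r$ is nonzero; at $x=\infty$ take the top coefficient.

Let $\cB$ be the pullback of $\alpha$ to the function field of $X$. It can ramify only along divisors lying over $G=0$. On such a divisor $f(x)=(y/R(\tau(x)))^2$ is a square, so the residue is trivial. By purity $\cB\in\Br(X)$. Its restriction to $V$ agrees with $\cA$ at the generic point, hence everywhere. We have $\cB_L=0$, and
\[
x=\eta,\qquad y=\sqrt{f(\eta)}\,R(\tau(\eta))
\]
is a section over $L$. This proves (A1).

The squares form a closed subset of codimension $g+1\geq2$ in the space of forms. So the geometric components of a hypersurface disjoint from $U$ are hyperplanes $\tau(\eta_i)=1/\omega'$, with $\omega'$ conjugate to $\omega$. The field of definition of such a hyperplane contains $K(\omega')=L$. This proves (A2).
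\end{proof}

\begin{proposition}\label{explicitgeom}
In each family $(S_s)_{s\in\A^m}$ of \S\ref{subexplicit}, the general member is smooth, and the family dominates the moduli space. On every smooth member, $\cA\in\Br(S_s)$.
\end{proposition}

\begin{proof}
For the first assertion we work over $\bar K$.

\smallskip\noindent
\textbf{Degree $4$.} The equations are $py^2=q_1$ and $pz^2=q_2$, where $q_1=x^2-uv$ and $q_2=(x+\alpha u+\beta v)^2-u'v'$, with $\alpha,\beta$ arbitrary. Since $\det q_1=\det q_2$, the singular members of the pencil correspond to $0$, $\infty$ and the roots of
\[
T^3-\tau_1T^2+\tau_2T-1,\qquad \tau_1=\mathrm{tr}(q_1^{-1}q_2),\quad \tau_2=\mathrm{tr}(q_2^{-1}q_1).
\]
Write $\alpha u+\beta v=\alpha'u'+\beta'v'$. Up to additive constants, $\tau_1=-4\alpha\beta$ and $\tau_2=-4\alpha'\beta'$. These two nonzero quadratic forms in $(\alpha,\beta)$ are not proportional, since only the second vanishes at $(a,p)$. So $\tau_1$ and $\tau_2$ are algebraically independent, and we obtain a general set of five points of $\P^1$. When these points are distinct, the surface is smooth and is determined by them.

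\smallskip\noindent
\textbf{Degree $3$.} Rescaling the factors of a Cayley--Salmon equation, we can write a general cubic surface as
\[
u\bigl(au+p\textstyle\sum\alpha_i\xi_i\bigr)\bigl(bu+p\sum\beta_i\xi_i\bigr)=\xi_1\xi_2\xi_3
\]
with general $\alpha_i,\beta_i$. Our family is given by $\sum\alpha_i=\sum\beta_i=1$. For general $\alpha_i,\beta_i$, the line $\sum\alpha_it_i=\sum\beta_it_i=1$ meets the surface $t_1t_2t_3=1$. The substitution $\xi_i\mapsto t_i\xi_i$ then puts the equation in our family.

\smallskip\noindent
\textbf{Degree $2$.} A smooth plane quartic has an equation $Q_2^2-Q_1Q_3$ with quadratic forms $Q_i$. So a general quartic is a general quadratic form in a basis of a general net of conics. A general net is projectively equivalent to one spanned by
\[
x^2+t_1yz,\qquad y^2+t_2zx,\qquad z^2+t_3xy .
\]
Indeed, the tangent space of the Grassmannian at $\langle x^2,y^2,z^2\rangle$ is the space of linear maps from this net to $\langle yz,zx,xy\rangle$. The group $\mathrm{GL}_3$ supplies six of the nine coordinate directions, and the $t_i$ supply the other three. We may therefore take $P_1,P_2,P_3$ as the basis.

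Rescaling $x,y,z$ rescales the $P_i$ independently, at the cost of changing $s_1,s_2,s_3$. Completing the square, we write the quartic as $t^2-\varphi(P_1,P_2)$ with $\varphi$ a general binary quadratic form. Up to rescaling its variables, $\varphi$ is determined by the ratio of its roots. The roots of $u'v'$ are $-ps_4-p/a$ and $-ps_4-b/(pc)$. They are distinct, so their ratio is a nonconstant function of $s_4$. This proves dominance.

\smallskip
For the last assertion, the equations give further expressions for $\cA$:
\begin{itemize}
\item if $d=4$, then $\cA=(\chi,v'/u)=(\chi,u'/v)=(\chi,v'/v)$;
\item if $d=3$, then $\cA=(\chi,u/v')=(\chi,v'/u')$;
\item if $d=2$, then $\cA=(\chi,u'/\lambda^2)=(\chi,v'/\lambda^2)$ for $\lambda\in\{x,y,z\}$.
\end{itemize}
Thus $\cA$ is regular outside the locus where, respectively, $u=v=0$, two of $u,u',v'$ vanish, or $u'=v'=0$. For $d=4$ this locus is finite. For $d=3$, some $\xi_i$ would vanish on an irreducible curve in it, and a zero of another $\xi_j$ on this curve would be singular on $S_s$. For $d=2$, a zero of $t$ on such a curve would be singular. So the locus is finite when $S_s$ is smooth, and purity applies.
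\end{proof}

\section{Arithmetic of the families}\label{secarith}

\subsection{Families through a given variety}
Theorem \ref{main} follows from a criterion which holds for fibers of any dimension.

\begin{thm}\label{criterion}
Let $(X,\cB)$ be an admissible pair over $U\subset\A^n$, and suppose that $\cB$ obstructs on $X_0$. Then there is a dominant rational map $\phi:\P^n\dashrightarrow U$, defined on $\P^n(K)$ and with $\phi(o)=0$, such that for every $\theta\in\P^n(K)$ the fiber $X_{\phi(\theta)}$ is smooth and $\cB$ obstructs on it.
\end{thm}

\begin{proof}
Let $U'\subset U$ be the open set over which $X$ is smooth. For $s\in U'(K_\pi)$ put
\[
I_\pi(s)=\{\inv_\pi\cB(P):P\in X_s(K_\pi)\}.
\]
Call $s$ \emph{good at $\pi$} if $s\in U'(K_\pi)$ and $\varnothing\neq I_\pi(s)\subset I_\pi(0)$. If $s\in U'(K)$ is good at every place, then $\cB$ obstructs on $X_s$. By (A1), there is a neutralizing Galois extension $L\neq K$.

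\smallskip\noindent
\textbf{Step 1: split places.} Suppose that $K_\pi$ contains a neutralizing field $E$, and let $s\in U'(K_\pi)$. The field $K_\pi(U)$ has a valuation centered at $s$ with residue field $K_\pi$. By properness, a rational section specializes to a point of $X_s(K_\pi)$. So $I_\pi(s)$ has exactly one element, the invariant over $K_\pi$ of the constant class $\cB_E$. In particular, if $\pi$ is totally split in $L$, every point of $U'(K_\pi)$ is good at $\pi$.

\smallskip\noindent
\textbf{Step 2: almost all places.} Let $D$ run over the hypersurface components of $\A^n\setminus U$. Let $Z$ be the union of their singular loci and of the other components. Take $\psi:\A^n\to\A^n\setminus Z$ from Lemma \ref{avoid}. Since $D\setminus Z$ is normal, it is a scheme over $K_D$.

For a finite set $\Sigma$ of places containing the archimedean ones, let $\mathcal D$ and $\mathcal Z$ be the closures of $D$ and $Z$ in affine space over the ring $\O_\Sigma$ of $\Sigma$-integers. Let $\mathcal U$ be the complement of their union. Enlarge $\Sigma$ so that the following hold.
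\begin{enumerate}[label=(\roman*)]
\item The family extends to a projective flat morphism $\mathcal X\to\mathcal U$ with geometrically integral fibers, and $\cB$ extends to $\Br(\mathcal X)$.
\item For $\pi\notin\Sigma$, each fiber over $\mathcal U(\F_\pi)$ has a smooth $\F_\pi$-point. This is possible by the Lang--Weil estimates \cite[Theorem 7.7.1]{Poo17}.
\item The map $\psi$ extends to a morphism from $\A^n_{\O_\Sigma}$ to the complement of $\mathcal Z$.
\item Each $K_D/K$ is unramified outside $\Sigma$, and $\mathcal D\setminus\mathcal Z$ is a scheme over the integral closure of $\O_\Sigma$ in $K_D$.
\item Each $\cB_{K_D}$ comes from a class in $\Br(K_D)$ which vanishes at all places not above $\Sigma$. This is possible by (A2).
\item Some place of $\Sigma$ is not totally split in $L$.
\end{enumerate}

Let $\pi\notin\Sigma$ and $s\in\psi(\O_\pi^n)\cap U'(K_\pi)$. We claim that $I_\pi(s)=\{0\}$. By (iii), the reduction of $s$ lies in $\mathcal U$ or in some $\mathcal D\setminus\mathcal Z$. In the first case $X_s(K_\pi)\neq\varnothing$ by (ii) and Hensel's lemma. All its points extend to $\O_\pi$, and $\Br(\O_\pi)=0$. In the second case $K_\pi$ contains $K_D$ by (iv), and the claim follows from (A2), Step 1 and (v). The claim applies in particular to $s=0$. So all such $s$ are good at $\pi$.

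\smallskip\noindent
\textbf{Step 3: the places of $\Sigma$.} For any $\pi$, all points near $0$ are good at $\pi$. Indeed, nearby fibers have $K_\pi$-points by the implicit function theorem. The points of $X(K_\pi)$ with invariant outside $I_\pi(0)$ form a closed set. Its image under the proper map $X(K_\pi)\to U(K_\pi)$ is closed and does not contain $0$.

If $\pi\in\Sigma$ is not totally split in $L$, then $\rho_L(\P^n(K_\pi))$ is compact by Lemma \ref{bounded}. Choose a place $\pi_0\notin\Sigma$ which is totally split in $L$. By strong approximation there is $\lambda\in K^*$ which is integral outside $\Sigma\cup\{\pi_0\}$ and arbitrarily small at all places of $\Sigma$. Put
\[
\phi(\theta)=\psi\bigl(\lambda\rho_L(\theta)\bigr).
\]
Take $\lambda$ so small that $\phi(\P^n(K_\pi))$ consists of good points for every $\pi\in\Sigma$ which is not totally split in $L$. The map $\phi$ is dominant and $\phi(o)=0$.

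\smallskip
Now let $\theta\in\P^n(K)$ and $s=\phi(\theta)$. By (vi) and Step 3, $s\in U'(K)$. It is good at the totally split places by Step 1, and at the other places of $\Sigma$ by Step 3. At each remaining place, $\lambda\rho_L(\theta)$ is integral by Lemma \ref{bounded}, so $s$ is good by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{criterion} to the pair given by Proposition \ref{admissible}. Pulling back by $\phi$, we get a smooth family over an open subset of $\P^n$ containing $\P^n(K)$. Its fiber at $o$ is $V$, all its rational fibers have the required property, and its classifying map $\mu$ is dominant.

It remains to reduce the dimension of the base to $m$. As $\mu$ is defined at $o$ and nonconstant, it does not contract a general line through $o$. So at a general rational point $\theta$, the differential of $\mu$ has rank $m$ and is nonzero along the line $o\theta$. Choose a linear $K$-subspace $\P^m$ containing this line whose tangent space at $\theta$ is complementary to the kernel of the differential. Then $\mu|_{\P^m}$ is dominant. Let $\mathbf V\to\P^m$ be a projective closure of the restricted family.
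\end{proof}

\begin{proof}[Proof of Corollary \ref{corsha}]
Put $T=\Pic^1_V$. The kernels of the Cassels--Tate pairing are the maximal divisible subgroups \cite[Theorem I.6.13]{Mil06}. The $2$-primary part of $\sha(K,J)$ is the direct sum of a divisible group and a finite group. Since $[T]\notin2\sha(K,J)$, some $\beta\in\sha(K,J)[2]$ pairs nontrivially with $[T]$.

By \eqref{HS}, the image of $\beta$ in $H^1(K,\Pic\bar T)$ lifts to a class $\cA\in\Br_1(T)$. The sum of the invariants of $\cA$ at any adelic point is, up to sign, the Cassels--Tate pairing of $[T]$ and $\beta$; see \cite[\S2.6]{CTP00}. The class $2\cA$ is constant. It vanishes at the real places, as one sees by evaluating at real points of $T$. So it lies in $2\Br(K)$, and after adding a constant class we have $2\cA=0$. The pullback of $\cA$ by $V\to T$ then satisfies hypothesis (b) of Theorem \ref{main}.

By \cite[Theorem 6]{BSW26}, which extends a theorem of \cite{BGW17} from $\Q$ to number fields, $T$ has no everywhere locally solvable two-covering for a positive proportion of the everywhere locally solvable hyperelliptic curves of genus $g$. For these curves $[T]\notin2\sha(K,J)$, which gives (1). For (2), recall that every element of $\sha(K,E)[2]$ is represented by a curve $y^2=f(x)$ with $\deg f=4$, and let $\mathbf E_\theta$ be the Jacobian of $\mathbf V_\theta$.
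\end{proof}

\subsection{Explicit families}
We return to the notation of \S\ref{subexplicit}.

\begin{thm}\label{explicit}
The family $\mathbf S\to\P^m$ has maximal variation. Let $K'/K$ be a finite extension of degree prime to $\ell$, and let $\theta\in\P^m(K')$. Then $\mathbf S_\theta$ is a smooth del Pezzo surface of degree $d$, and
\begin{enumerate}
\item it has a point over every completion of $K'$;
\item $\mathbf S_\theta(\Ad_{K'})^{\cA}=\varnothing$.
\end{enumerate}
\end{thm}

The proof rests on two local statements. In both, $F$ is a finite extension of a completion of $K$, and $s\in F^m$ is such that $S_s$ is smooth. If $F$ does not contain $L$, then $F$ is non-archimedean by Proposition \ref{parameter}(i), and we assume that $s\in\O_F^m$. Congruences are modulo the maximal ideal of $\O_F$. A vector is \emph{primitive} if it is integral with nonzero reduction.

\begin{proposition}[Local solvability]\label{localpoints}
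We have $S_s(F)\neq\varnothing$.
\end{proposition}

\begin{proof}
\textbf{Case 1: $F$ contains $L$.} For $d=4$ take $(\sqrt p:1:1:0:0)$. For $d=3$ take a point of the line $u=\xi_1=0$. For $d=2$ take $(0:0:1:1/\sqrt p)$.

In the other cases it suffices, by Hensel's lemma, to find a smooth rational point on the reduction.

\smallskip\noindent
\textbf{Case 2: $F$ does not contain $L$ and has residue characteristic $p$.} For $d=4$ the reduction is $x^2=uv=(x+u)^2$, with the smooth point $(-2:0:0:4:1)$. For $d=3$ it is $u^3=\xi_1\xi_2\xi_3$, with the smooth point $(1:0:0:1)$. For $d=2$ it is $z^4=x^2y^2$, with the smooth point $(1:1:1:0)$.

\smallskip\noindent
\textbf{Case 3: $LF/F$ is unramified of degree $\ell$ and $p$ is a unit.} The residue characteristic exceeds $N_0$, so we are done if the reduction is geometrically integral.

Let $d=4$. The reduction is $py^2=q_1$, $pz^2=q_2$ with $q_1,q_2$ nondegenerate. It is geometrically integral unless $q_1$ and $q_2$ are proportional. In that case they are equal, since $x^2$ has coefficient $1$ in both, and $(0:1:1:1:-p)$ is a smooth point.

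Let $d=3$. The reductions of the $\xi_i$ are independent and are permuted cyclically by Frobenius. If the reduced cubic has a linear factor, then setting $u=0$ shows that this factor is a multiple of some $\xi_i-\eta_iu$. Its Frobenius conjugates are factors too, so
\[
uu'v'=\xi_1\xi_2\xi_3-\textstyle\prod_i(\xi_i-\eta_iu),
\]
where the $\eta_i$ are all zero or all nonzero. They are not all zero, since $x$ has coefficient $p$ in $u'$ and $v'$. Dividing by $u$ and setting $u=0$, we express the nondegenerate form $\eta_1\xi_2\xi_3+\eta_2\xi_1\xi_3+\eta_3\xi_1\xi_2$ as a product of linear forms. This is impossible.

Let $d=2$. The reductions of $P_1,P_2,P_3$ have no common geometric zero in $\P^2$. Indeed, if one coordinate of a common zero vanishes, then all do. If none vanishes, multiplying the three equations gives $p^3(s_1s_2s_3)^2\equiv1$, although $p$ is not a square in the residue field. So the reductions of $u',v',t$ have no common zero either. Suppose that $t^2-u'v'$ reduces geometrically to a square $Q^2$. Then $(u':v':t-Q:t+Q)$ is a nonconstant morphism from $\P^2$ to a smooth quadric $\P^1\times\P^1$, which is impossible. So the reduction is geometrically integral.
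\end{proof}

\begin{proposition}[Local invariants]\label{localinv}
Let $P\in S_s(F)$. Then $\cA(P)=(\chi,a)$ in $\Br(F)$ if $F$ has residue characteristic $p$, and $\cA(P)=0$ otherwise.
\end{proposition}

\begin{proof}
We use the same three cases. In Case 1 the character $\chi$ is trivial over $F$, and there is nothing to prove. In the others we may assume, by continuity, that the finitely many forms occurring below do not vanish at $P$.

\smallskip\noindent
\textbf{Case 2.} Units congruent to $1$ are $\ell$-th powers, and $ab\equiv1$. For $\ell=2$ this gives $(\chi,b)=(\chi,a)$.

If $d=4$, scale $P$ so that $(u,v)$ is primitive. Then $u'/u\equiv a$ if $u$ is a unit, and $v'/v\equiv b$ if $v$ is a unit.

If $d=2$, scale so that $(x,y,z)$ is primitive. Then $u'\equiv ax^2$, $v'\equiv by^2$ and $t\equiv z^2$. If $x\equiv y\equiv0$, then $pw^2=t^2-u'v'$ is a nonzero square, which is excluded. So $u'/x^2\equiv a$ or $v'/y^2\equiv b$.

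If $d=3$, put $C=\max(|x|,|y|,|z|)$. The $\xi_i(P)$ are conjugate over $F$, so they have the same absolute value. The basis dual to $1,\omega_1,\omega_2$ lies in the inverse different of $L_0$, whose elements have absolute value at most $|p|^{-2/3}$. Hence $C\leq|p|^{-2/3}|\xi_1|$, that is, $|\xi_1\xi_2\xi_3|\geq|p|^2C^3$. If $|u|\leq|p|C$, then $C\neq0$ and $|uu'v'|\leq|p|^3C^3$, a contradiction. So $|u|>|p|C$, and $u'/u\equiv a$.

\smallskip\noindent
\textbf{Case 3.} The norms from $LF$ are the elements whose valuation is divisible by $\ell$.

If $d=4$, scale so that $(u,v)$ is primitive. Then $(u',v')$ is primitive too. As $uv$ and $u'v'$ are norms, all four factors have even valuation.

If $d=2$, scale so that $(x,y,z)$ is primitive. The preceding proof shows that $(u',v',t)$ is primitive. If $u'\equiv v'\equiv0$, then $pw^2$ is a nonzero square, which is excluded. So one of $u',v'$ is a unit. Their product is a norm, so both have even valuation.

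If $d=3$, scale so that $(x,y,z,u)$ is primitive. If $(x,y,z)$ is primitive, then $\xi_1\xi_2\xi_3$ is a unit, and so are $u,u',v'$. Otherwise $u$ is a unit and $(u',v')\equiv(au,bu)$. As $a$ and $b$ are coprime, one of $u',v'$ is a unit. Since $uu'v'$ is a norm, the valuation of $u'/u$ is divisible by $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
The substitution \eqref{subst} is dominant, so the variation is maximal by Proposition \ref{explicitgeom}. The field $K'$ does not contain $L$. By Lemma \ref{bounded}, $s=s^0+p^k\rho_L(\theta)$ is defined, and $\rho_L(\theta)$ is integral in every completion of $K'$ which does not contain $L$.

Some place of $K'$ above $\mathfrak p_0$ has local degree prime to $\ell$, so its completion does not contain $L$. At this place $\delta(s)\equiv\delta(s^0)\not\equiv0\pmod{p^k}$. Thus $\mathbf S_\theta=S_s$ is smooth.

Statement (1) now follows from Proposition \ref{localpoints}. By Proposition \ref{localinv}, the sum of the invariants of $\cA$ at any adelic point is
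\[
[K':K]\sum_{\mathfrak p\mid p}\inv_{\mathfrak p}(\chi,a),
\]
where $\mathfrak p$ runs over the primes of $K$ above $p$. At each $\mathfrak p$, the extension $L/K$ is totally and tamely ramified, so a unit is a norm exactly when its residue is an $\ell$-th power. By Proposition \ref{parameter}(iii), the term at $\mathfrak p_0$ has order $\ell$ and the other terms vanish. Since $\ell\nmid[K':K]$, the sum is nonzero. This proves (2).
\end{proof}

Letting $p$ vary gives infinitely many families, which proves Theorem \ref{mainexplicit}.

\end{document}
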